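\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\title[Factorising real Cremona transformations]{Factorising real Cremona transformations without new real base-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

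\begin{document}

\begin{abstract}
We factorise every element of $\Bir_\R(\p^2)$ into projectivities, two quadratic involutions and members of an explicit one-parameter family of quintic maps, without creating any real base-point. None of these quadratic or quintic maps can be omitted. We also obtain an irredundant set of quintic generators for the birational diffeomorphisms of the plane, a description of all generating sets of standard cubic maps for the sphere, and generators of bounded degree for the birational diffeomorphisms of every real rational surface.
\end{abstract}

\maketitle

\begin{quote}\small
\textit{MSC 2020:} 14E07, 14P25, 14J26
\par\medskip\noindent
\textit{Keywords:} real rational surface, Cremona transformation, birational diffeomorphism, Sarkisov link
\end{quote}

\section{Introduction}
\subsection{On the generators of $\Bir_\R(\p^2)$}
By the theorem of Noether and Castelnuovo, every birational transformation of the complex projective plane is a product of projectivities and of
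$$\sigma_0\colon (x:y:z)\dashrightarrow (yz:xz:xy).$$
Two more ingredients appear over $\R$. One is the involution
$$\sigma_1\colon (x:y:z)\dashrightarrow (y^2+z^2:xy:xz).$$
The other is the family of \emph{standard quintic transformations}: the maps of degree $5$ whose base-points are three pairs of conjugate imaginary points of $\p^2$, not on a conic. Blanc and Mangolte \cite[Theorem 1.1]{BM} proved that these maps, together with $\Aut_\R(\p^2)=\PGL(3,\R)$, generate $\Bir_\R(\p^2)$.

Their theorem leaves two questions. The first is how many quintic maps are needed. Up to projectivities they depend on four real parameters. Zimmermann \cite{Zi18,Zi21} showed that countably many do not suffice, the abelianisation of $\Bir_\R(\p^2)$ being an uncountable sum of copies of $\Z/2\Z$. The second question is whether a factorisation must blow up real points that the given map does not blow up. Ronga and Vust \cite{RV} showed that this can be avoided for maps without real base-points, if all standard quintic transformations are allowed. Our main result answers both questions at once.

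\begin{thm}\label{thm:main}
Let $(\tau_\omega)_{0<\omega<\pi}$ be the family of standard quintic transformations of Example~$\ref{ex:family}$. Every $\varphi\in\Bir_\R(\p^2)$ can be written $\varphi=\varphi_r\cdots\varphi_1$ in such a way that
\begin{enumerate}
\item each $\varphi_k$ is a projectivity or one of the maps $\sigma_0$, $\sigma_1$, $\tau_\omega^{\pm1}$;
\item for each $k$, every real base-point of $\varphi_k\cdots\varphi_1$, proper or infinitely near, is a base-point of $\varphi$.
\end{enumerate}
This becomes false if any one of the maps $\sigma_0$, $\sigma_1$, $\tau_\omega$ is left out.
\end{thm}

Condition (2) has no analogue in the Noether--Castelnuovo theorem, as one sees on a quadratic map with only one proper base-point.

A \emph{birational diffeomorphism} is a birational map which is defined at every real point, as is its inverse. Those from a surface $X$ to itself form the group $\Aut(X(\R))$. For $\varphi\in\Aut(\p^2(\R))$, condition (2) forbids quadratic factors, so quadratic maps cannot be used to pass from one quintic map to another. This is the hardest case of Theorem~\ref{thm:main}, and it sharpens the theorem of Ronga and Vust.

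\begin{thm}\label{thm:plane}
The projectivities and the maps $\tau_\omega$, $0<\omega<\pi$, generate $\Aut(\p^2(\R))$. None of the $\tau_\omega$ can be omitted.
\end{thm}

The real locus of the quadric $Q=Q_{3,1}$ is the sphere. Koll\'ar and Mangolte \cite{KM} proved that $\Aut_\R(Q)$ and the standard cubic transformations generate $\Aut(Q(\R))$; see also \cite[Theorem 1.3]{BM}. Up to automorphisms, a standard cubic transformation is determined by two numbers $\omega\in(0,\pi)$ and $\beta\in(-\omega,\omega)$, defined in Section~\ref{sec:links}. Here our method tells exactly which sets of such maps suffice.

\begin{thm}\label{thm:sphere}
A set $S$ of standard cubic transformations generates $\Aut(Q(\R))$ together with $\Aut_\R(Q)$ if and only if $\omega(S)=(0,\pi)$ and $\beta(S)$ generates the additive group $\R$.
\end{thm}

The second condition comes from a homomorphism onto $\R$, defined on the birational diffeomorphisms of the sphere that preserve the orientation (Proposition~\ref{prop:beta}).

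Generators for the torus are given in \cite[Theorem 1.4]{BM}. Up to birational diffeomorphism, the remaining smooth projective real rational surfaces are the blow-ups of $\p^2$ at $n\ge1$ distinct real points \cite{BH}. We know of no earlier generation theorem for them. Condition (2) provides one.

\begin{thm}\label{thm:all}
Let $X$ be the blow-up of $\p^2$ at $n\ge1$ distinct real points. The subgroup $\Aut(X(\R))$ of $\Bir_\R(\p^2)$ is generated by its elements of degree at most $5\cdot4^{n-1}(4n-3)^4$.
\end{thm}

Section~\ref{sec:links} studies the Sarkisov links of one conic bundle. Theorems~\ref{thm:plane}, \ref{thm:main}, \ref{thm:sphere} and \ref{thm:all} are then proved in Sections~\ref{sec:plane}, \ref{sec:bir}, \ref{sec:sphere} and \ref{sec:all}. In Section~\ref{sec:other} we show that $\Aut(\p^2(\R))$ is generated by involutions, and we compute its abelianisation, of which a quotient was found in \cite[Corollary 1.2]{Zi18}.

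\medskip

Surfaces are smooth and projective. Surfaces and maps are defined over $\R$ unless we say otherwise, whereas points and curves may be imaginary. References to \cite{BM} follow the numbering of its first arXiv version.

\section{Sarkisov links and the conic bundle $\D_6$}\label{sec:links}

We use the real Sarkisov program as described in \cite[\S2]{BM}. The rational Mori fibrations are $\p^2$, $Q$, the Hirzebruch surfaces $\F_n\to\p^1$, and a conic bundle $\D_6\to\p^1$, the blow-up of $Q$ at two conjugate imaginary points. Up to isomorphisms and inverses, the Sarkisov links are:
\begin{itemize}
\item the contractions $\F_1\to\p^2$ and $\D_6\to Q$;
\item the stereographic projections $Q\dashrightarrow\p^2$;
\item the exchange of the rulings of $\F_0$;
\item the elementary transformations $\F_n\dashrightarrow\F_m$ and $\D_6\dashrightarrow\D_6$, centred at a real point of a smooth fibre or at two conjugate points of distinct fibres.
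\end{itemize}

\begin{prop}[\cite{Is,Co}; see also {\cite[proof of Proposition 3.9]{BM}}]\label{prop:sarkisov}
A birational map between rational Mori fibrations is an isomorphism of fibrations or a product $\lambda_r\cdots\lambda_1$ of Sarkisov links, in which each base-point of $\lambda_k$ is a base-point of $\lambda_r\cdots\lambda_k$.
\end{prop}

We identify $Q$ with $\p^1\times\p^1$, endowed with the real structure $(z,w)\mapsto(\bar w,\bar z)$. Then $Q(\R)$ is the Riemann sphere, with coordinate $z$, and $\Aut_\R(Q)$ is generated by the M\"obius maps and by $z\mapsto\bar z$. Blowing up $(0,\infty)$ and $(\infty,0)$ gives $\D_6$, with fibration $t=zw$. In the coordinates $(t,z)$, the complex surface $\D_6$ is the blow-up of $\p^1\times\p^1$ at $(0,0)$ and $(\infty,\infty)$. For $\im\xi>0$ we denote by $F_\xi$ the fibre $t=\xi$, and we write its points as $(\xi,z)$.

Maps preserving the fibres can be written as $2\times2$ matrices, as in \cite{Ro}. We encode these matrices in the ring of complex polynomials in a variable $s$, subject to $s\alpha=\bar\alpha s$ for $\alpha\in\C$, and we put $t=s^2$. A non-zero element $P=A+Bs$, with $A,B\in\C[t]$, acts on $z$ through the matrix
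$$\begin{pmatrix}A&tB\\ \bar B&\bar A\end{pmatrix},\qquad\text{that is, by}\quad (z,w)\dashrightarrow\Bigl(z\,\frac{A+Bw}{\bar A+\bar Bz},\ w\,\frac{\bar A+\bar Bz}{A+Bw}\Bigr).$$
Here the bar conjugates the coefficients. This is a real birational map preserving $t$, which we also denote by $P$. Products correspond to compositions. Real polynomials in $t$ act trivially, constants act as the \emph{rotations} $z\mapsto kz$ with $|k|=1$, and $s$ acts on the sphere as $z\mapsto\bar z$.

We put $\bar P=\bar A+\bar Bs$ and $P^*=\bar A-Bs$. As maps, these are $sPs$ and $P^{-1}$. The \emph{norm} of $P$ is the determinant $N(P)=PP^*=A\bar A-tB\bar B$. Its degree in $t$ is the degree of $P$ in $s$. For $P'=A'+B's$, the associated bilinear form is
$$\langle P,P'\rangle=\tfrac12(PP'^*+P'P^*)=\re(A\bar{A'})-t\re(B\bar{B'}).$$
Since $PP'^*P=2\langle P,P'\rangle P-N(P)P'$, we have the following form of the usual reflection formula for quaternions:
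\begin{equation}\label{eq:refl}
\begin{gathered}
\text{if }2\langle P,P'\rangle=kN(P)\text{ with }k\in\R,\text{ then}\\
kP-P'\text{ has norm }N(P')\text{ and induces the map }PP'^{-1}P.
\end{gathered}
\end{equation}

\begin{dfn}
By a \emph{link}, without further qualification, we mean an element $a_2t+a_1s+a_0$, with $a_j\in\C$ and $a_2\ne0$, whose norm has no real root. It lies \emph{over} the root $\xi$ with $\im\xi>0$. It is a \emph{twist} if $a_1=0$.

Up to a rotation, a link is monic: $P=t+cs+b$. Then
$$N(P)=t^2+(b+\bar b-|c|^2)\,t+|b|^2=t^2+2|b|\cos\omega\cdot t+|b|^2$$
for a unique $\omega\in(0,\pi)$, called the \emph{angle} of $P$. Thus $\xi=-|b|e^{-i\omega}$. We put $\beta=\arg b$. As $|c|^2=2|b|(\cos\beta-\cos\omega)$, we can and do take $\beta\in[-\omega,\omega]$.
\end{dfn}

\begin{lem}\label{lem:param}
Every link is an elementary transformation of $\D_6$ with imaginary base-points. For each point $p=(\xi,z)$ of $F_\xi$ there is a unique monic link $\phi_p=t+cs+b$ centred at $p,\bar p$. It is given by
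\begin{equation}\label{eq:bc}
b=-\xi\,\frac{|z|^2-\bar\xi}{|z|^2-\xi},\qquad c=\frac{(\xi-\bar\xi)z}{|z|^2-\xi},
\end{equation}
with $b=-\xi$ and $c=0$ for $z=\infty$.
\end{lem}
\begin{proof}
The determinant has simple zeros at $\xi$ and $\bar\xi$. So the matrix defines an elementary transformation along these two fibres, centred at its kernels, and an isomorphism along the other fibres (at $t=\infty$, divide it by $t$). It fixes the points $(t,z)=(0,0)$ and $(\infty,\infty)$, so it lifts to an elementary transformation of $\D_6$. For $z\ne\infty$, the point $(\xi,z)$ is in the kernel if and only if
\begin{equation}\label{eq:kernel}
(\xi+b)z+\xi c=0,\qquad \bar cz+\xi+\bar b=0.
\end{equation}
After conjugating the second equation, this is a linear system in $b,c$, whose only solution is \eqref{eq:bc}. The case $z=\infty$ is immediate.
\end{proof}

Links are therefore birational diffeomorphisms of $Q$. They preserve the orientation, since their differential at $0$ is a rotation. By \eqref{eq:bc}, we have $\phi_{\rho(p)}=\rho\phi_p\rho^{-1}$ for every rotation $\rho$. Moreover, on a given fibre, $\beta(\phi_p)$ decreases strictly from $\omega$ to $-\omega$ as $|z|$ goes from $0$ to $\infty$. Twists commute with rotations.

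\begin{lem}\label{lem:square}
Let $p\in F_\xi$ and $q\in F_{\xi'}$ with $\xi\ne\xi'$, and put $p'=\phi_q(p)$, $q'=\phi_p(q)$. Then
$$\phi_{q'}\phi_p=\phi_{p'}\phi_q\qquad\text{and}\qquad\beta(\phi_{q'})+\beta(\phi_p)=\beta(\phi_{p'})+\beta(\phi_q).$$
\end{lem}
\begin{proof}
The difference of the two products has degree at most $3$ in $s$, and its matrix kills $p$ and $q$. Its norm thus has four roots, so the difference is zero. Comparing constant terms gives the second equality modulo $2\pi$. It holds exactly when $p$ and $q$ lie on $z=0$, hence always, because the set of pairs $(p,q)$ is connected.
\end{proof}

A \emph{cubic transformation} is a birational diffeomorphism of $Q$ of degree $3$. It has two pairs of imaginary base-points of multiplicity $2$, not on a plane section, and these determine it up to left composition with $\Aut_\R(Q)$. It is \emph{standard} if both pairs are proper; otherwise one pair is infinitely near the other. The link $\phi_p$ is a cubic transformation, with base-points $(z,w)=(0,\infty),(\infty,0)$ and $p,\bar p$. It is standard unless it is a twist. For these facts see \cite[Lemmas 5.4 and 5.5]{BM}.

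\begin{lem}\label{lem:cubic}
\begin{enumerate}
\item If $p=(\xi,z_0)$ with $z_0\ne0,\infty$, there are M\"obius maps $m_0,m_1$ such that $\phi_pm_0=m_1\phi_p$, $m_0(\infty)=z_0$, and $m_0$ exchanges the two pairs of base-points of $\phi_p$.
\item Every orientation-preserving cubic transformation $\psi$ can be written $m'\phi_pm$, with $m,m'$ M\"obius maps. The numbers $\omega(\psi)=\omega(\phi_p)$ and $\beta(\psi)=\beta(\phi_p)$ depend only on $\psi$.
\item The maps $\psi^{-1}$ and $s\psi s$ have invariants $\omega(\psi)$ and $-\beta(\psi)$.
\end{enumerate}
\end{lem}
\begin{proof}
An imaginary point $(z,w)$ of $Q$ amounts to two distinct points $z,\bar w$ of the sphere. For (1), put $w_0=\xi/z_0$ and $m_0(z)=z_0(z-\bar w_0)/(z-z_0)$. This map exchanges $\infty$ with $z_0$ and $0$ with $\bar w_0$, so it exchanges the two pairs. Hence $\phi_pm_0$ and $\phi_p$ have the same base-points.

For (2), let $m$ send a proper pair of base-points of $\psi$ to $(0,\infty),(\infty,0)$. The other pair becomes a pair $p,\bar p$ of $\D_6$, not in a real fibre, and so $\psi=m'\phi_pm$. By (1), the choice of the pair does not matter. Once it is made, $m$ is unique up to the maps $z\mapsto kz^{\pm1}$, $k\in\C^*$. The map $z\mapsto kz$ replaces $(\xi,z_0)$ with $(|k|^2\xi,kz_0)$. The map $z\mapsto1/z$ replaces it with $(1/\bar\xi,\bar z_0/\bar\xi)$, the image of $\bar p$. In both cases \eqref{eq:bc} shows that $\xi$ and $b$ are multiplied by a positive number.

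Finally, (3) holds because $\phi_p^*$ and $\bar\phi_p$ have norm $N(\phi_p)$ and constant term $\bar b$.
\end{proof}

If $\psi$ reverses the orientation, we define its invariants to be those of $s\psi$. The next statement is a form of Zimmermann's homomorphism, and we prove it by her method \cite{Zi21}.

\begin{prop}\label{prop:Phi}
There is a homomorphism $\Phi$ from the groupoid of birational maps between rational Mori fibrations to $\bigoplus_{\omega\in(0,\pi)}(\Z/2\Z)\,e_\omega$ with the following values. An elementary transformation of $\D_6$ with imaginary base-points and angle $\omega$ is sent to $e_\omega$. All other Sarkisov links, and all isomorphisms, are sent to $0$.
\end{prop}
\begin{proof}
An automorphism of $\D_6$ preserves the image $[0,\infty]$ of the real locus, so it acts on the base by $t\mapsto kt^{\pm1}$ with $k>0$. Hence the value of a Sarkisov link is unchanged by composition with isomorphisms, and by inversion. All further relations follow from the elementary relations \cite[Proposition 3.15]{LZ}, which are listed over $\R$ in \cite[\S2.3]{Zi21}. Only two types involve Sarkisov links of non-zero value. The first (type 2) is a square of elementary transformations, in which opposite sides concern the same fibres. The second (type 4) compares the two decompositions of a standard cubic transformation given by its two pairs of base-points. It contains exactly two elementary transformations, and their angles agree by Lemma~\ref{lem:cubic}.
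\end{proof}

\begin{rem}
We gave the proof because we need to distinguish $\omega$ from $\pi-\omega$. In the arXiv version of \cite[\S3.1]{Zi18}, a change of pencil is said to multiply $\xi$ by a negative number. Lemma~\ref{lem:cubic} shows that the factor is positive.
\end{rem}

The rest of this section explains how to produce many links from a few.

\begin{lem}\label{lem:reflection}
Let $P=t+cs+b$ and $P'=t+c's+b'$ be links such that
\begin{equation}\label{eq:ineq}
\bigl|\,|b'-b|^2\im b+|c|^2\im(b\bar{b'})\,\bigr|<|b|\,|b'-b|\,|c|\,|c'|.
\end{equation}
Then the group generated by $P$, $P'$ and the rotations contains a monic link with norm $N(P')$ and constant term $\bar{b'}b/\bar b$.
\end{lem}
\begin{proof}
Put $\gamma=ib(\bar{b'}-\bar b)/(|b||b'-b|)$. Whenever $|c''|=|c'|$, the link $P''=\gamma(t+b')+c''s$ is obtained from $P'$ by composing with rotations on both sides. We have
$$\langle P,P''\rangle=\re(\gamma)\,t^2+\re(\gamma b'+\gamma\bar b-c''\bar c)\,t+\re(\gamma b'\bar b),$$
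and $\re(\gamma b'\bar b)=\re(\gamma)|b|^2$ by the choice of $\gamma$. So $\langle P,P''\rangle=\re(\gamma)N(P)$ as soon as
$$\re(c''\bar c)=\re\bigl(\gamma(b'-b+|c|^2)\bigr).$$
By \eqref{eq:ineq} the right-hand side has absolute value less than $|c||c'|$, so such a $c''$ exists. By \eqref{eq:refl}, the group contains $2\re(\gamma)P-P''$, of norm $N(P')$. Its leading coefficient is $\bar\gamma$, and its constant term is $2\re(\gamma b'\bar b)/\bar b-\gamma b'=\bar\gamma\bar{b'}b/\bar b$.
\end{proof}

\begin{dfn}
A subgroup of $\Aut(Q(\R))$ is \emph{saturated} if, whenever it contains one link over some $\xi$, it contains all links over $\xi$.
\end{dfn}

\begin{prop}\label{prop:saturated}
Let $L\subset\Aut(Q(\R))$ be a subgroup containing the rotations, and containing links over points arbitrarily close to $0$. If $\phi_q\in L$ for all $q$ in a non-empty open subset $U$ of some fibre, then $L$ is saturated.
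\end{prop}
\begin{proof}
Let $\phi_q=t+cs+b$ with $c\ne0$, and let $|\xi|\ne|b|$. We claim that the rotations and $g=\phi_q|_{F_\xi}$ generate a transitive group on $F_\xi$. The entries $g_{jk}$ of the matrix of $g$ are non-zero, and
$$\frac{g_{11}g_{22}}{g_{12}g_{21}}=\frac{\xi+|b|^2/\xi+b+\bar b}{|c|^2}$$
is not real. If $|g|$ had a constant value $r'$ on a circle $|z|=r$, with $0<r<\infty$, then $g_{11}\bar g_{12}=r'^2g_{21}\bar g_{22}$, and this ratio would be real. Now every orbit contains such a circle, since $g(0),g(\infty)\notin\{0,\infty\}$. Applying $g$ and rotating, we see that it contains an annulus. All orbits are thus open, and the claim follows since $F_\xi$ is connected.

Suppose in addition that $L$ contains $\phi_q$, and contains $\phi_{\phi_p(q)}$ for every $p\in F_\xi$. By Lemma~\ref{lem:square}, we have $\phi_p\in L$ if and only if $\phi_{g(p)}\in L$. By the claim, $L$ contains all links over $\xi$ or none.

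We apply this twice. First fix $q\in U$ with $c\ne0$. For $p\in F_\xi$, the two lower coefficients of $\phi_p$ are bounded by $2|\xi|^{1/2}$ and $|\xi|$. So $\phi_p(q)\in U$ for all $p\in F_\xi$ when $|\xi|$ is small. Consequently there are points $\xi_1$, arbitrarily close to $0$, such that $L$ contains all links over $\xi_1$. Given any $\xi$, we then take such a $\xi_1$ with $|\xi_1|<|\xi|$, and a point $q\in F_{\xi_1}$ with $c\neq0$.
\end{proof}

\begin{cor}\label{cor:arc}
Let $L\subset\Aut(Q(\R))$ be a subgroup containing the rotations, and containing links over points arbitrarily close to $0$. Suppose that $L$ also contains
\begin{enumerate}
\item a continuous family of links $t+c_xs+b_x$, for $x$ near $0$, with $c_0\ne0$, $b_0\in\R$, and $b_x\notin\R$ for $x\ne0$;
\item a link $P'=t+c's+b'$ with $c'\ne0$ and $b'\in\R\setminus\{b_0\}$.
\end{enumerate}
Then $L$ is saturated.
\end{cor}
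\begin{proof}
Inequality \eqref{eq:ineq} holds for $x=0$, where its left-hand side vanishes, hence for small $x$. By Lemma~\ref{lem:reflection}, $L$ contains links of norm $N(P')$ whose invariants $\beta=2\arg b_x$ fill an interval of positive length. Their conjugates by rotations are the $\phi_q$ for $q$ in an annulus, so Proposition~\ref{prop:saturated} applies.
\end{proof}

\section{Generators of $\Aut(\p^2(\R))$}\label{sec:plane}

For $o\in Q(\R)$, let $\pi_o\colon Q\dashrightarrow\p^2$ be the stereographic projection from $o$. Explicitly, $\pi_\infty(z)=(\re z:\im z:1)$ and $\pi_o(z)=\pi_\infty(1/(z-o))$. It induces a birational diffeomorphism from the blow-up of $o$ to $\p^2$. For $g\in\Aut(Q(\R))$ we may therefore put
$$[g,o]=\pi_{g(o)}\,g\,\pi_o^{-1}\in\Aut(\p^2(\R)).$$
We have $[gg',o]=[g,g'(o)]\,[g',o]$, and $[g,o]$ is a projectivity if $g\in\Aut_\R(Q)$. We write $\varphi\sim\varphi'$ when two maps agree up to composition with projectivities on both sides. Note that a link $a_2t+a_1s+a_0$ sends $1$ to $a/\bar a$, where $a=a_0+a_1+a_2\ne0$. So it fixes $1$ if and only if $a$ is real.

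\begin{lem}\label{lem:quintic}
\begin{enumerate}
\item For every standard quintic transformation $\tau$, there is a link $P$ with $\tau\sim[P,1]$.
\item Let $P=a_2t+a_1s+a_0$ be a link. If $|a_2+a_1|\ne|a_2|$ or $|a_0+a_1|\ne|a_0|$, then $[P,1]$ is a standard quintic transformation. This applies in particular if $P$ fixes $1$ and $\re a_1\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Lemmas 3.5 and 3.8]{BM}, the map $[\phi_p,1]$ has degree $5$ and six double base-points, and it is standard if these are proper. They are the two base-points of $\pi_1^{-1}$ and the points corresponding to the four base-points of $\phi_p$. So it is standard unless $\phi_p$ is a twist, or $p$ lies on one of the lines $z=1$, $w=1$ contracted by $\pi_1$.

For (1), a projectivity sends two pairs of base-points of $\tau$ to the base-points of $\pi_1^{-1}$ and to the images of $(0,\infty),(\infty,0)$. The third pair comes from points $p,\bar p$ with $t(p)$ imaginary, since no conic contains all six points. Then $\tau$ and $[\phi_p,1]$ have the same linear system.

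For (2), we may assume that $P$ is monic. If $[P,1]$ is not standard, then either $c=0$, or \eqref{eq:kernel} holds with $z=1$ for one of the two roots of $N(P)$. These roots have modulus $|b|$, so in both cases $|1+c|=1$ and $|b+c|=|b|$. Finally, squaring and adding the equalities $|a_2+a_1|=|a_2|$ and $|a_0+a_1|=|a_0|$ gives $\re\bigl(\bar a_1(a_0+a_1+a_2)\bigr)=0$. If $P$ fixes $1$, this means $\re a_1=0$.
\end{proof}

\begin{example}\label{ex:family}
We construct one link $P_\omega$ of each angle $\omega$. We start from
$$G=t+s+1+i,\qquad N(G)=t^2+t+2.$$

$(a)$ For $x\in\R$, put
\begin{align*}
T_x&=(1-i+ix)\,t+(1+i)(1+ix),\\
E_x&=2G-T_x=(1+i-ix)\,t+2s+(1+i)(1-ix).
\end{align*}
We have $\langle G,T_x\rangle=N(G)$. By \eqref{eq:refl}, $N(E_x)=N(T_x)$ and, as maps,
\begin{equation}\label{eq:E}
E_x=G\,T_x^{-1}G.
\end{equation}
The monic forms of $T_x$ and $E_x$ have constant terms $d_x$ and $i\bar d_x$, where
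$$d_x=\frac{(x^2-x)+i(x^2-x+2)}{x^2-2x+2},\qquad |d_x|^2=\frac{2x^2+2}{x^2-2x+2}.$$
So both are links of angle $\arg d_x$. As $x$ runs through $(-\frac12,\frac12)$, this angle runs bijectively through an open interval $J$ containing $\pi/2$, given by $-1/\sqrt{50}<\cos\omega<3/\sqrt{130}$.

$(b)$ For $0\le u\le\frac12$, put $G_u=\alpha_u(t+1+i)+\gamma_us$, where
$$\alpha_u=\frac{1-iu}{1+iu},\qquad\gamma_u=\frac{2\sqrt{u(u+2)(1-2u)}-i(1-4u-u^2)}{1+u^2}.$$
Then $|\alpha_u|=|\gamma_u|=1$, and $(2+i)\alpha_u+\gamma_u$ is real. So $G_u$ has norm $N(G)$ and fixes $1$. The angle of $G_0=t-is+1+i$ has cosine $1/\sqrt8$.

$(c)$ For $0<u\le\frac12$, put $M_u=G_u+\bar G_0$. We have
$$\langle G_u,\bar G_0\rangle=\frac{(1-u^2)(t^2+3t)+4u}{1+u^2},\qquad N(M_u)=\frac{4\bigl(t^2+(2-u^2)t+(1+u)^2\bigr)}{1+u^2}.$$
So $M_u$ is a link fixing $1$. The cosine of its angle is $(2-u^2)/(2+2u)$, which runs bijectively through $[\frac7{12},1)$. Since $G_u$ and $\bar G_0$ have the same norm, $2\langle M_u,\bar G_0\rangle=N(M_u)$. By \eqref{eq:refl} we get, as maps,
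\begin{equation}\label{eq:M}
G_u=M_u\,\bar G_0^{-1}M_u.
\end{equation}

The links $E_x$ ($|x|<\frac12$), $G_0$ and $M_u$ ($0<u\le\frac12$) have pairwise distinct angles. If $\omega$ is one of these angles, let $P_\omega$ be the corresponding link. For every other $\omega\in(0,\pi)$, let
$$P_\omega=t+2\sin(\omega/2)\,s+1,$$
which has angle $\omega$. We define
$$\tau_\omega=[P_\omega,1].$$
Each $\tau_\omega$ is a standard quintic transformation by Lemma~\ref{lem:quintic}(2). Indeed, $\re a_1\ne0$ for $M_u$ with $u<\frac12$. For $M_{1/2}$ we have $a_2=(8-4i)/5$ and $a_1=2i$, so $|a_2+a_1|\ne|a_2|$. In all remaining cases $|a_0+a_1|\ne|a_0|$.
\end{example}

The next lemma lets us move the centre of projection from $1$ to $\infty$, where the homotheties $z\mapsto kz$ become available.

\begin{lem}\label{lem:twist}
For $\im\xi>0$ we have $[\phi_{(\xi,0)},1]\sim[\phi_{(\xi,1)},\infty]$.
\end{lem}
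\begin{proof}
The element $\kappa=i(1-s)$ acts by $z\mapsto(z-t)/(z-1)$. In the coordinate $\zeta=1/(z-1)$ this reads $\zeta\mapsto-\bar\zeta/(1+\zeta+\bar\zeta)$, so $\pi_1\kappa\pi_1^{-1}$ is a projectivity. Put $\alpha=1/(1-\xi)$ and $T=\alpha(t-\xi)=1+\alpha(t-1)$. As $\phi_{(\xi,0)}=t-\bar\xi$ is conjugate to $t-\xi$ by $s$, we have $[\phi_{(\xi,0)},1]\sim[T,1]$. Using $\kappa^2=t-1$, we find
$$\kappa T\kappa=(t-1)T',\qquad T'=\bar\alpha t+(\alpha-\bar\alpha)s+1-\alpha.$$
Both $T$ and $T'$ fix $1$, so $[T,1]\sim[T',1]$. The matrix of $T'$ kills $(\xi,1)$, so $T'=\bar\alpha\phi_{(\xi,1)}$. Finally, Lemma~\ref{lem:cubic}(1) gives $[\phi_{(\xi,1)},1]\sim[\phi_{(\xi,1)}m_0,\infty]\sim[\phi_{(\xi,1)},\infty]$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $H\subset\Aut(\p^2(\R))$ be a subgroup which contains the projectivities, and also
\begin{enumerate}
\item the map $[G_u,1]$, for each $u\in[0,\frac12]$;
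\item one of the maps $[E_x,1]$, $[T_x,1]$, for each $x\in(-\frac12,\frac12)$;
\item a map $[P,1]$ with $P$ a link of angle $\omega$, for each $\omega\in(0,\pi)$.
\end{enumerate}
Then $H=\Aut(\p^2(\R))$.
\end{prop}
\begin{proof}
A birational diffeomorphism $g$ of $Q$ which preserves $t$ fixes $\infty$ and preserves the unit circle. Let $H_\infty$ be the set of those $g$ with $[g,\infty]\in H$. Let $H_1$ be the set of those $g$ with $[g,o]\in H$ for \emph{all} $o$ on the unit circle. These are groups containing $s$ and the rotations, and $H_\infty$ is normalised by the homotheties. A twist $T$ belongs to $H_1$ as soon as $[T,o]\in H$ for one point $o$ of the circle, because it commutes with rotations. Lemma~\ref{lem:twist} thus gives
\begin{equation}\label{eq:transfer}
\phi_{(\xi,0)}\in H_1\iff\phi_{(\xi,1)}\in H_\infty.
\end{equation}

\emph{Step 1: $H_1$ contains $G$, and $T_x$ for $|x|<\frac12$.} Let $|o|=1$. Composing $G$ with rotations, we get $[G,o]\sim[G',1]$, where $G'=\alpha(t+1+i)+\gamma s$ fixes $1$ and $|\alpha|=|\gamma|=1$. Thus $|\im((2+i)\alpha)|=|\im\gamma|\le1$. Changing the sign of $G'$ if needed, we may assume that $(2+i)\alpha$ lies on the short arc from $2+i$ to $2-i$. This means $\alpha=\alpha_u$ for some $u\in[0,\frac12]$, and then $\gamma=\gamma_u$ or $\gamma=-\bar\gamma_u$. So $G'$ is the map $G_u$ or the map $sG_u^{-1}s$, and $G\in H_1$ by (1). Now (2) and \eqref{eq:E} give $[T_x,o]\in H$ for one point $o$ of the circle. Hence $T_x\in H_1$.

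\emph{Step 2: $H_\infty$ is saturated.} By Step 1 and \eqref{eq:transfer}, it contains $\phi_{(\xi,1)}$ for $\xi=-\bar d_x$, $|x|<\frac12$. This link is not a twist. Its constant term $-\xi(1-\bar\xi)/(1-\xi)$ is real if and only if $|\xi|=1$, that is, if and only if $x=0$. The conjugates by homotheties of the member $x=0$ provide the other links required in Corollary~\ref{cor:arc}, which therefore applies.

Using homotheties again, we see that $H_\infty$ contains every link with angle in $J$. By \eqref{eq:transfer}, $H_1$ contains the twist $t+d$ whenever $\arg d\in J$.

\emph{Step 3: $H_1$ is saturated.} It contains twists over points arbitrarily close to $0$, and it contains $T_1=t+2i$. By \eqref{eq:E}, it contains $E_1=t+2s+2$, and $E_x$ for $|x|<\frac12$. In this range, the constant term $i\bar d_x$ is real only for $x=0$, where it equals $1$. So Corollary~\ref{cor:arc} applies. In particular, $H_1$ contains every link with angle in $J$.

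\emph{Step 4: if $P$ is a link and $[P,1]\in H$, then $P\in H_1$.} Let $P$ lie over $\xi$, and let $Z$ be the set of pairs $(z,o)$ with $|o|=1$ and $[\phi_{(\xi,z)},o]\in H$. It is invariant under simultaneous rotation of $z$ and $o$. Let $\arg d\in J$ and $-\bar d\ne\xi$. All links over $-\bar d$ belong to $H_1$. Lemma~\ref{lem:square}, applied with $\phi_q=t+d$, then shows that $Z$ is invariant under the bijection
$$(z,o)\mapsto\Bigl(\frac{\xi+d}{\xi+\bar d}\,z,\ \frac{1+d}{1+\bar d}\,o\Bigr).$$
It is therefore invariant under $(z,o)\mapsto(\mu z,o)$, where
$$\mu=\frac{e+\alpha}{e+\bar\alpha},\qquad e=\frac1{\xi-1},\qquad\alpha=\frac1{1+d}.$$
As $e\notin\R$, the equality $(\mu+1)/(\mu-1)=(e+\re\alpha)/(i\im\alpha)$ shows that $d\mapsto\mu$ is injective. Its image is thus open, and generates $\C^*$. So $Z$ is invariant under rotation of $z$ alone, hence under rotation of $o$ alone.

\emph{Conclusion.} Let $\omega\in(0,\pi)$. By (3) and Steps 3 and 4, $H_1$ contains a twist $\phi_{(\xi,0)}$ of angle $\omega$. By \eqref{eq:transfer}, $H_\infty$ contains a link of angle $\omega$. By Step 2 and the homotheties, it contains all of them. Using \eqref{eq:transfer} in the other direction, we see that $H_1$ contains $\phi_{(\xi,0)}$ for every $\xi$. By Step 3 it contains all links. So $H$ contains all standard quintic transformations, by Lemma~\ref{lem:quintic}(1). Together with the projectivities, these generate $\Aut(\p^2(\R))$, by \cite{RV} or \cite[Theorem 1.2]{BM}.
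\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:plane}$]
Let $H$ be generated by the projectivities and the $\tau_\omega$. Conditions (2) and (3) of Proposition~\ref{prop:criterion} hold by construction. Condition (1) follows from \eqref{eq:M}, because $M_u$, $G_0$ and $s$ fix $1$. So $H=\Aut(\p^2(\R))$. The homomorphism $\Phi$ of Proposition~\ref{prop:Phi} kills the projectivities and sends $\tau_\omega$ to $e_\omega$. Hence no $\tau_\omega$ can be omitted.
\end{proof}

\section{Generators of $\Bir_\R(\p^2)$}\label{sec:bir}

Throughout this section we fix a birational morphism $\pi\colon W\to\p^2$.

\begin{dfn}
A \emph{model} is a birational map $f\colon W\dashrightarrow Y$ defined at every real point of $W$. It is a \emph{plane model} if $Y=\p^2$. A real point of $Y$ is \emph{marked} if $f^{-1}$ is not defined at it.

Two plane models are \emph{connected} if they are joined by a finite sequence of plane models, each obtained from the previous one by composing with $\sigma_0$, $\sigma_1$ or an element of $\Aut(\p^2(\R))$.
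\end{dfn}

A quadratic map with three proper base-points is $\sigma_0$ or $\sigma_1$ up to projectivities. Two plane models which differ by such a map are therefore connected.

\begin{lem}\label{lem:marked}
Let $f\colon W\dashrightarrow Y$ be a model. A real point $y$ is marked if and only if the lift of $f$ to the blow-up of $y$ is a model. If $Y(\R)$ is orientable, there is a marked point.
\end{lem}
\begin{proof}
Resolve $f$ to a morphism $W'\to Y$ by blowing up imaginary points only. If $y$ is marked, the inverse of this morphism is not defined at $y$, so the morphism factors through the blow-up of $y$. Hence the lift is a model. Conversely, if the lift is a model and $f^{-1}$ is defined at $y$, then the inverse of the blow-up is defined at $y$, which is absurd. Finally, if there is no marked point, $Y(\R)$ is diffeomorphic to $W(\R)$, which is not orientable.
\end{proof}

\begin{prop}\label{prop:class}
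To each model $f\colon W\dashrightarrow Y$, where $Y$ is a Mori fibration, one can attach a class $c(f)$ of connected plane models, with the following properties.
\begin{enumerate}
\item If $Y=\p^2$, then $f\in c(f)$.
\item Let $\lambda\colon Y\dashrightarrow Y'$ be a Sarkisov link whose real base-point, if there is one, is marked. Then $\lambda f$ is a model, and $c(\lambda f)=c(f)$.
\end{enumerate}
\end{prop}
\begin{proof}
Property (1) defines $c(f)$ for $Y=\p^2$. There are three other cases.

$(a)$ Let $Y$ be $Q$ or $\D_6$. Choose a marked point $y$, lift $f$ to the blow-up of $y$, and compose with a birational diffeomorphism to $\p^2$, for instance the one induced by $\pi_y$. Let $c(f)$ be the class of this plane model. It does not depend on the birational diffeomorphism. It does not depend on $y$ either, since for $y'\neq y$ the map $\pi_{y'}\pi_y^{-1}$ is quadratic with three proper base-points.

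$(b)$ Let $Y=\F_n$ with $n$ odd. Elementary transformations at imaginary points give a birational diffeomorphism $g\colon Y\dashrightarrow\F_1$ preserving the fibrations. Let $c(f)$ be the class of $\varepsilon gf$, where $\varepsilon\colon\F_1\to\p^2$ is the contraction. By \cite[Lemma 2.15]{BM}, two choices of $g$ differ by a product of automorphisms and of elementary transformations $\F_1\dashrightarrow\F_1$ with imaginary base-points. The base-points of the latter are not on the exceptional section. So these transformations descend to quadratic maps of $\p^2$ with three proper base-points, and $c(f)$ does not depend on $g$.

$(c)$ Let $Y=\F_n$ with $n$ even. Choose a marked point $y$, and let $\lambda_y$ be the elementary transformation centred at $y$. By Lemma~\ref{lem:marked}, $\lambda_yf$ is a model as in $(b)$. We put $c(f,y)=c(\lambda_yf)$, and we show that this does not depend on $y$.

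Let $g\colon Y\dashrightarrow\F_m$ be a birational diffeomorphism preserving the fibrations. It has at most one proper base-point in each fibre, so it is an isomorphism along the real fibres. Hence $\lambda_{g(y)}g\lambda_y^{-1}$ is again such a birational diffeomorphism, and $(b)$ gives $c(gf,g(y))=c(f,y)$. We may therefore assume $Y=\F_0$. Then $c(f,y)$ is obtained by blowing up $y$ and contracting the two lines through $y$. In particular it does not depend on the ruling.

Let $y'$ be another marked point. If $y$ and $y'$ are not on a common line, the two plane models differ by $\sigma_0$, up to projectivities. Otherwise, we may assume that they have the same image under the second projection. The birational diffeomorphism
$$((x_0:x_1),(y_0:y_1))\dashrightarrow((x_0:x_1),(x_0y_0+x_1y_1:x_1y_0-x_0y_1))$$
of \cite[Theorem 1.4]{BM} preserves the first projection, and sends $y,y'$ to two points not on a common line. So $c(f,y)=c(f,y')$ in all cases, and we call this class $c(f)$.

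It remains to check (2). By Lemma~\ref{lem:marked}, $\lambda f$ is a model, and the real base-point of $\lambda^{-1}$, if any, is marked. So we may replace $\lambda$ with its inverse, and go through the list of Section~\ref{sec:links}.
\begin{itemize}
\item For $Q\dashrightarrow\p^2$, for $\F_1\to\p^2$, and for an elementary transformation of Hirzebruch surfaces at a real point, the equality is the definition.
\item The contraction $\D_6\to Q$ and the elementary transformations at imaginary points are birational diffeomorphisms. They preserve the class by $(a)$, $(b)$ and $(c)$.
\item For an elementary transformation of $\D_6$ at a real point, both classes can be computed on the same blow-up.
\item The exchange of the rulings of $\F_0$ was treated in $(c)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Let $\pi\colon W\to\p^2$ be the blow-up of all base-points of $\varphi$, so that $\varphi\pi$ is a morphism. Write $\varphi=\lambda_m\cdots\lambda_1$ as in Proposition~\ref{prop:sarkisov}, and put $f_k=\lambda_k\cdots\lambda_1\pi$. At a base-point of $\lambda_k$, the map $\lambda_m\cdots\lambda_k=(\varphi\pi)f_{k-1}^{-1}$ is not defined, so neither is $f_{k-1}^{-1}$. By induction, Proposition~\ref{prop:class} shows that all $f_k$ are models, with the same class. Hence $\pi$ and $\varphi\pi$ are connected.

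In a sequence joining them, decompose each element of $\Aut(\p^2(\R))$ by Theorem~\ref{thm:plane}. We obtain a factorisation $\varphi=\varphi_r\cdots\varphi_1$ satisfying (1), such that every $\varphi_k\cdots\varphi_1\pi$ is a model. A model has no real base-point, proper or infinitely near. So every real base-point of $\varphi_k\cdots\varphi_1$ is blown up by $\pi$, which is (2).

We now show that each generator is needed. The maps $\sigma_0,\sigma_1$ are products of Sarkisov links not involving $\D_6$, so $\Phi$ kills them, whereas $\Phi(\tau_\omega)=e_\omega$. Thus every $\tau_\omega$ is needed. The projectivities, $\sigma_1$ and the $\tau_\omega$ lie in the proper subgroup $\mathcal G_\circ$ of \cite[Theorem 1.1]{Zi21}, so $\sigma_0$ is needed. Finally, a factorisation of $\varphi=\sigma_1$ without $\sigma_1$ must contain $\sigma_0$, since $\varphi\notin\Aut(\p^2(\R))$. At the first occurrence of $\sigma_0$ the partial product has three real base-points, while $\varphi$ has only one. This contradicts (2).
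\end{proof}

\section{Generators of $\Aut(Q_{3,1}(\R))$}\label{sec:sphere}

Let $\Aut^+(Q(\R))$ be the group of birational diffeomorphisms preserving the orientation. By \cite[Theorem 1.3]{BM} and Lemma~\ref{lem:cubic}, it is generated by the M\"obius maps and the links.

\begin{prop}\label{prop:beta}
The invariant $\beta$ extends to a surjective homomorphism $\Aut^+(Q(\R))\to\R$, which vanishes on the M\"obius maps.
\end{prop}
\begin{proof}
Let $\psi_1,\dots,\psi_r$ be orientation-preserving cubic transformations such that $\psi_r\cdots\psi_1$ is a M\"obius map. We must show that $\sum\beta(\psi_j)=0$. Following the classical method for relations in Cremona groups, we use induction on the largest degree $d$ of the maps $f_k=\psi_k\cdots\psi_1$, and on the number of times it is attained. We may assume $r>0$. Let $\deg f_k=d$, so that $0<k<r$, and let $\Lambda$ be the image under $f_k$ of the system of plane sections.

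A cubic transformation pulls back the class $h$ of a plane section to $3h-2(\epsilon_1+\dots+\epsilon_4)$, where the $\epsilon_j$ are the exceptional classes of its base-points. This is congruent to $h$ modulo $2$. Hence $d$ is odd and all multiplicities of $\Lambda$ are even. If $\Lambda$ has multiplicities $m,m'$ at the two pairs of base-points of a cubic transformation $\chi$, then
$$\deg(\chi f_k)=3d-2m-2m'.$$
Call $\chi$ \emph{decreasing} if $m+m'>d$. By maximality and parity, $\psi_k^{-1}$ and $\psi_{k+1}$ are decreasing. So each has a proper pair of base-points of multiplicity greater than $d/2$ on $\Lambda$. If these two pairs differ, B\'ezout's theorem shows that they are not coplanar. They are then the base-points of a decreasing, orientation-preserving $\chi$, and we insert $\chi^{-1}\chi$ between $\psi_{k+1}$ and $\psi_k$. It thus suffices to treat two decreasing maps with a common proper pair.

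Up to M\"obius maps, these are two links $\phi_p,\phi_q$. Let $m$ be the multiplicity at the common pair. On $\D_6$, the system $\Lambda$ has intersection $2(d-m)$ with a fibre, and multiplicity greater than $d-m$ at $p$ and at $q$. So either $p=q$ and the product $\phi_q\phi_p^{-1}$ cancels, or $p$ and $q$ lie in different fibres. In the second case, Lemma~\ref{lem:square} replaces $\phi_q\phi_p^{-1}$ with $\phi_{p'}^{-1}\phi_{q'}$ without changing the sum of the invariants $\beta$. The link $\phi_p$ preserves the intersection of $\Lambda$ with a fibre and its multiplicity at $q$. Therefore $\deg(\phi_{q'}\phi_pf_k)<\deg(\phi_pf_k)<d$, which completes the induction.

The image of the homomorphism contains an interval, so it is $\R$.
\end{proof}

Let $\Delta=\{(\omega,\beta)\mid|\beta|<\omega<\pi\}$. Two links with the same invariants agree up to M\"obius maps. For a subgroup $H\subset\Aut(Q(\R))$ containing $\Aut_\R(Q)$, we denote by $\Sigma_H\subset\Delta$ the set of invariants of the standard cubic transformations in $H$. It is stable under $\beta\mapsto-\beta$.

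\begin{lem}\label{lem:shift}
For each compact set $K\subset\Delta$ there is $\eta>0$ with the following property. Let $(\omega_1,\beta_1),(\omega_2,\beta_2)\in K$ and $|\delta|<\eta$. If $\Sigma_H$ contains $(\omega_2,\beta_2)$ and $(\omega_2,\beta_2+\delta)$, then
$$(\omega_1,\beta_1)\in\Sigma_H\iff(\omega_1,\beta_1+\delta)\in\Sigma_H.$$
\end{lem}
\begin{proof}
Let $\phi_p=t+cs+b$ have invariants $(\omega_1,\beta_1)$, and let $\phi_{(\xi,z_0)}$ have invariants $(\omega_2,\beta_2)$. The latter are also the invariants of $\phi_q$ for $q=(\epsilon^2\xi,\epsilon z)$, where $\epsilon>0$ and $|z|=|z_0|$. Write $\phi_p(q)=(\epsilon^2\xi,\epsilon z')$. Then
$$\Bigl|\frac{z'}{z}\Bigr|=\Bigl|\frac{b+\epsilon\xi c/z+\epsilon^2\xi}{\bar b+\epsilon\bar cz+\epsilon^2\xi}\Bigr|=1+\epsilon\re\frac{c\,(\xi-|z|^2)}{bz}+O(\epsilon^2).$$
We have $c\ne0$ and $\xi\notin\R$. So for small $\epsilon$, the function $\beta(\phi_{\phi_p(q)})-\beta_2$ takes both signs on the circle $|z|=|z_0|$. By continuity and compactness, there is $\eta>0$, depending only on $K$, such that every $\delta\in(-\eta,\eta)$ is attained for some choice of $q$. For this $q$, Lemma~\ref{lem:square} gives $\beta(\phi_{p'})=\beta_1+\delta$ and $\phi_{p'}\in H\phi_pH$.
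\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:sphere}$]
We may assume that the elements of $S$ preserve the orientation. Let $H$ be generated by $S$ and $\Aut_\R(Q)$. Its orientation-preserving subgroup is generated by $S$, $sSs$ and the M\"obius maps. So the two conditions are necessary, by Propositions~\ref{prop:Phi} and~\ref{prop:beta}.

Assume that they hold. We shall find an interval $\{\omega_0\}\times I'$ in $\Sigma_H$. By Proposition~\ref{prop:saturated}, $H$ is then saturated. As it contains the homotheties and a link of each angle, it contains all links, and the theorem follows.

The set $\beta(S)$ is uncountable. So there is a sequence $(\omega_n,\beta_n)$ in $\Sigma_H$ converging to a point $(\omega_0,\beta_0)\in\Sigma_H$, with $\beta_n\ne\beta_0$. Let $P=t+cs+b$ have invariants $(\omega_0,\beta_0)$, and let $P'=t+\sqrt{1+\epsilon}\,cs+(1+\epsilon)b$, which has the same invariants. For small $\epsilon>0$, inequality \eqref{eq:ineq} holds, since its left-hand side is $O(\epsilon^2)$. It still holds after a small perturbation of $P$. By Lemma~\ref{lem:reflection}, for large $n$ we get
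$$(\omega_0,\beta_0+\delta_n)\in\Sigma_H,\qquad\text{where}\quad 0\ne\delta_n=2(\beta_n-\beta_0)\to0.$$

Fix an interval $I=[\beta_0-2\ell,\beta_0+2\ell]\subset(-\omega_0,\omega_0)$ with $\ell>0$. Let $D$ be the set of $\delta\in(-\ell,\ell)$ such that
$$(\omega_0,x)\in\Sigma_H\iff(\omega_0,x+\delta)\in\Sigma_H\qquad\text{whenever }x,\,x+\delta\in I.$$
Then $D=-D$. Let $(\omega,\beta)\in\Sigma_H$. We apply Lemma~\ref{lem:shift} to the union $K$ of $\{\omega_0\}\times I$ and $\{\omega\}\times[-|\beta|,|\beta|]$, taking $n$ large. First, it gives $\delta_n\in D$. Next, it allows us to move from $\beta$ towards $0$ by steps of length $|\delta_n|$. We reach $(\omega,\beta')\in\Sigma_H$, with $\beta'\in\beta+\Z\delta_n$ and $|\beta'|<|\delta_n|$. Finally, as $(\omega,-\beta')\in\Sigma_H$ too, it gives $2\beta'\in D$. So the group generated by $D$ contains $2\beta$. It thus contains $2\beta(S)$, and is equal to $\R$.

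Let $|x-\beta_0|<\ell$, and write $x-\beta_0$ as a finite sum of elements of $D$. Starting from $\beta_0$, and until $x$ is reached, add a remaining term which points towards $x$. The partial sums stay at distance less than $\ell$ from $x$, hence in $I$. So $(\omega_0,x)\in\Sigma_H$, as required.
\end{proof}

\begin{rem}
The standard cubic transformations with $\beta=\omega/2$, one for each $\omega$, thus form an irredundant generating set over $\Aut_\R(Q)$. Those with $\beta=0$ do not generate, although all angles occur. For the plane, we have no necessary and sufficient criterion of this kind.
\end{rem}

\section{Generators of $\Aut(X(\R))$ for the other rational surfaces}\label{sec:all}

Let $\pi\colon X\to\p^2$ be the blow-up of distinct real points $x_1,\dots,x_n$, with $n\ge1$. We use the terminology of Section~\ref{sec:bir}, with $W=X$. The second half of the next proof is the interpolation argument of \cite{BH,HM}.

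\begin{lem}\label{lem:transversal}
For each plane model $f\colon X\dashrightarrow\p^2$ there is $v\in\Bir_\R(\p^2)$, of degree at most $2^{n-1}(4n-3)^2$, such that $\pi^{-1}vf\in\Aut(X(\R))$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:marked}, $f$ lifts to a birational diffeomorphism from $X$ to the blow-up of the real base-points of $f^{-1}$. Comparing Euler characteristics of real loci, we see that there are $n$ such points. Suppose that one of them is infinitely near a marked point $y$. Take a real line $\ell$ containing no marked point, and compose $f$ with a quadratic map based at $y$ and at two conjugate imaginary points of $\ell$. This gives a plane model. Its marked points are the image of $\ell$, the images of the other marked points, and the images of the real base-points in the first neighbourhood of $y$. So their number has increased. After at most $n-1$ such steps, there are $n$ distinct marked points $y_1,\dots,y_n$.

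It remains to send each $y_j$ to $x_j$ by an element of $\Aut(\p^2(\R))$ of degree at most $(4n-3)^2$. Choose an affine chart $\C$ containing all these points. Choose general centres $o,o'$, far away in two perpendicular directions. Then the circle through $y_j$ centred at $o$ meets the circle through $x_j$ centred at $o'$ in a point $z_j$. Moreover the $n$ radii about $o$ are distinct, and so are those about $o'$.

Take $o$ as the origin. By Lagrange interpolation, there is $A\in\C[t]$ of degree at most $n-1$ such that $z\mapsto zA(|z|^2)/\bar A(|z|^2)$ sends each $y_j$ to $z_j$. The real linear factors of $A$ act trivially and the others are twists, so this map belongs to $\Aut(\p^2(\R))$. Writing it as $zA^2/(A\bar A)$ shows that its degree is at most $4n-3$. A second such map, centred at $o'$, sends each $z_j$ to $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:all}$]
Let $\varphi\in\pi\Aut(X(\R))\pi^{-1}$. Its real base-points are among the $x_j$. Write $\varphi=\varphi_r\cdots\varphi_1$ as in Theorem~\ref{thm:main}. By condition (2), each $f_k=\varphi_k\cdots\varphi_1\pi$ is a plane model. Choose $v_k$ for $f_k$ as in Lemma~\ref{lem:transversal}, with $v_0=v_r=\mathrm{id}$. Then $\varphi$ is the product of the maps $v_k\varphi_kv_{k-1}^{-1}=(v_kf_k)(v_{k-1}f_{k-1})^{-1}$. They belong to $\pi\Aut(X(\R))\pi^{-1}$ and have degree at most $5\cdot4^{n-1}(4n-3)^4$.
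\end{proof}

\section{Further results}\label{sec:other}

\subsection*{Involutions and abelianisation}
The group $\Bir_\R(\p^2)$ is generated by involutions. This is due to Zimmermann, and was extended to all perfect fields by Lamy and Schneider \cite{LS}. Proposition~\ref{prop:criterion} gives the analogue for birational diffeomorphisms.

\begin{thm}
The group $\Aut(\p^2(\R))$ is generated by involutions. The homomorphism $\Phi$ identifies its abelianisation with $\bigoplus_{(0,\pi)}\Z/2\Z$, and the classes of the $\tau_\omega$ form a basis.
\end{thm}
\begin{proof}
Let $H$ be the subgroup generated by the involutions. It contains the simple group $\PGL(3,\R)$. If $T$ is a twist fixing $1$, then $sT$ is an involution fixing $1$, so $[T,1]\in H$. This gives conditions (2) and (3) of Proposition~\ref{prop:criterion}.

We check condition (1). If $u\in\{0,\frac12\}$, then $\gamma_u=-\bar\gamma_u$, so $sG_u$ is an involution. Otherwise, put $R=G_u+\bar G_u=a_2t+a_1s+a_0$. The coefficients are real, with $a_2\ge\frac65$, $a_0\ge2$ and $0<a_1\le2$. The discriminant $a_1^2(a_1^2-4a_0a_2)$ of $N(R)$ is thus negative, and $R$ is a link fixing $1$. The element $\kappa=i(1-s)$ of Lemma~\ref{lem:twist} anticommutes with $s$. So $\kappa R=R^*\kappa$, and $\kappa R$ acts as an involution. As $\pi_1\kappa\pi_1^{-1}$ is a projectivity, we get $[R,1]\in H$. By \eqref{eq:refl} we have $RG_u^{-1}R=sG_us$, and $R$ commutes with $s$. Hence $(sG_u^{-1}R)^2=\mathrm{id}$, and $[G_u,1]\in H$.

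So $H=\Aut(\p^2(\R))$, and the abelianisation is killed by $2$. By Theorem~\ref{thm:plane}, and because $\PGL(3,\R)$ is perfect, it is generated by the classes of the $\tau_\omega$. These are sent by $\Phi$ to the basis $(e_\omega)$.
\end{proof}

\end{document}
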